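# Parameter-free nanoscale response of strongly disordered solids

Claude

*Autonomous unpublished manuscript*

## Abstract

The stiffened interphase in a strongly disordered solid has been described by a nonlinear equation for a scalar elastic contrast, with a fitted length $\xi$, a fitted boundary value and an unevaluated parameter $\eta$. We determine all three. For correlated finite-range Wishart disorder in $d\ge3$ dimensions, we prove that the solution of the Dyson equations reduces to a single field $\gamma$, the density of states of self-stress. It obeys a local Maxwell counting rule, $D_{ij}\partial_i\partial_j\ln\gamma=\gamma-\kappa-w/\gamma$, whose coefficients are given by explicit microscopic formulas. The proof allows acoustic phonons, anisotropy and finite contrast, and for smooth perturbations the relative error is $O(\xi^{-1}\ln\xi)$. Every sufficiently stiff wall produces the same profile, the unique solution that diverges at the wall. The limit holds at all frequencies in the upper half-plane. We also prove that $0\le\eta\le1$ for any Wishart ensemble, however far from criticality.

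## I. Introduction

An amorphous solid under load lowers its energy by nonaffine displacements [1]. A rigid inclusion hinders this relaxation, and simulations show that the matrix becomes stiffer over a distance much larger than that of any structural change [2]. The profile of this interphase matters for the elasticity of nanocomposites.

Random matrix theory describes the effect by writing the force-constant matrix in the stable Wishart form $\Phi=AA^\dagger+\Phi_0$. For a scalar model with independent bonds, Conyuh, Semenov and Beltukov [3] obtained the equation $\alpha=\xi^2\Delta\ln(1+\alpha)$ for the elastic contrast $\alpha$. The length $\xi$ also governs nonaffine correlations [4]. Babin, Raikov and Beltukov [5] extended the equation to vector displacements and correlated disorder:

$$
\eta\alpha+\frac{(1-\eta)\alpha-\varphi}{1+\alpha}=\xi^2\Delta\ln(1+\alpha),\tag{1}
$$

where $\varphi$ is the external perturbation.

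Their derivation keeps one branch of a spectral decomposition and provides no error estimate. The parameter $\eta$ is not evaluated, and it is restricted to $[0,1]$ because the reduced functional is otherwise unstable. Both $\xi$ and the boundary value $\alpha_b$ are fitted. The microscopic determination of $\eta$ and $\xi$, anisotropy, compliant interfaces and finite frequencies are listed in Ref. [5] as open problems.

The aim of this paper is to solve these problems and to replace Eq. (1) by a limit theorem. As in Ref. [5], the starting point is the pair of Dyson equations. No further approximation is made.

We use the fact that these equations preserve an order on matrices, so an approximate solution with a residual of definite sign bounds the exact one. This strategy comes from the theory of monotone schemes [6] and perturbed test functions [7]. The barriers near walls follow the theory of boundary blow-up [8]. The difficulties here are that the unknowns are matrices and that phonons make the equations long-ranged.

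Section II gives the physical picture. Sections III and IV define the ensemble and the coefficients. Sections V, VI and VII treat smooth perturbations, stiff walls and finite frequencies. Section VIII discusses the scope of the results, and the technical proofs are in the appendices.

## II. Qualitative picture

The number of states of self-stress minus the number of floppy modes equals the number of bonds minus the number of degrees of freedom [9]. Per degree of freedom, this rule reads $n_s-n_f=\kappa$, where $\kappa$ is the relative excess of bonds.

Near $\kappa=0$ the Dyson equations have an approximate symmetry: all stiffnesses can be multiplied by a common factor. A noncompact soft mode of this kind is familiar from disordered systems with chiral symmetry [10]. The density of self-stress $n_s=\gamma$ is proportional to this factor. Inertia or a weak deterministic stiffness, of strength $w$, takes up a density $n_f=w/\gamma$ of soft modes.

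In a nonuniform medium the counting rule holds only in total. Excess constraints pass from stiff regions to soft ones with a current $-D\nabla\ln\gamma$, and the local balance is

$$
D_{ij}\partial_i\partial_j\ln\gamma=\gamma-\kappa-\frac{w(r)}{\gamma}.\tag{2}
$$

The rest of the paper proves Eq. (2) and computes $D$ and $w$.

## III. Stable amorphous solids

### A. Correlated Wishart disorder

Each node $r\in\mathbb Z^d$, $d\ge3$, carries $n$ displacement components and $n_b$ generalized bonds. We take

$$
A=\sum_r J_r^\dagger a_rB_r .
$$

The vector $J_ru$ lists local strains near $r$, and $B_rv$ lists bond amplitudes near $r$. These maps have finite range and are translates of $J_0$ and $B_0$, with Fourier symbols $J(p)$ and $B(p)$. The $a_r$ are independent copies of a centered Gaussian matrix $a$. Different bonds are correlated through the entries of $a$ and through the overlap of the $B_r$.

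We make three assumptions.

- **(A1)** $\langle axa^\dagger\rangle$ is positive definite for every nonzero matrix $x\ge0$. By duality, the same holds for $\langle a^\dagger ya\rangle$.
- **(A2)** $J(0)=0$ and $J(p)^\dagger J(p)\ge\mathrm{const}\,|p|^2$ in the Brillouin zone. The components of $B_rv$ include the amplitudes $v_r$.
- **(A3)** The subspace of strains $J(p)u$ has no direction-independent limit as $p\to0$.

Assumption (A3) holds whenever $J_ru$ determines the strain tensor at long wavelengths. For example, $J_ru$ may list the extensions of springs to first and second neighbors.

The deterministic part is

$$
\Phi_0=KF^\dagger F+\sum_rJ_r^\dagger\psi_rJ_r,\qquad \psi_r\ge0,
$$

where $(Fu)_r=\sum_j[u_j(r+e_j)-u_j(r)]$ is the lattice divergence. The bulk modulus $K\ge0$ is fixed. For $K=0$ we put $n_*=n$ and omit all terms containing $F$. For $K>0$ we take $n=d$, put $n_*=d-1$, and restrict $u$ in (A3) to $F(p)u=0$. The second case is an example of the nonrandom longitudinal stiffness suggested in Ref. [5].

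### B. Dyson equations

To vary the number of bonds, give each displacement $M$ copies and each bond $M_b$ copies, with $M_bn_b=(1+\kappa)Mn_*$. The blocks $a_r/\sqrt M$ are drawn independently for each pair of copies. Define

$$
Tx=\frac{n_*}{n_b}\langle axa^\dagger\rangle,\qquad T^\dagger y=\langle a^\dagger ya\rangle .
$$

Let $\tau$ be the trace divided by $n_*$ on the strain side and by $n_b$ on the bond side. Then $\tau(y\,Tx)=\tau(x\,T^\dagger y)$.

For unit masses and $\omega=i\zeta$, the Dyson equations of Ref. [5] become

$$
G=\Big(\Phi_0+\zeta^2+\sum_rJ_r^\dagger c_rJ_r\Big)^{-1},\qquad
G_b=\Big(1+\sum_rB_r^\dagger h_rB_r\Big)^{-1},\tag{3}
$$

$$
c_r=(1+\kappa)\,T(B_rG_bB_r^\dagger),\qquad h_r=T^\dagger(J_rGJ_r^\dagger).\tag{4}
$$

On a finite lattice they are exact as $M\to\infty$ [11]. The matrix $c_r$ is the local effective stiffness, since $\Phi^{\rm eff}=\Phi_0+\sum_rJ_r^\dagger c_rJ_r$.

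We use the following theorem [12]. In a $C^*$-algebra, let $\operatorname{Re}V\ge\mathrm{const}>0$ and let $\mathcal C$ be a positive linear map. Then $X=(V+\mathcal CX)^{-1}$ has exactly one solution with strictly positive real part, and iteration converges to it. For $\zeta>0$ this gives a unique positive solution of Eqs. (3) and (4). By (A1), $c_r$ and $h_r$ are bounded above and away from zero.

## IV. Green functions

### A. Comparison principle

Combine the unknowns into $Z_r=c_r\oplus h_r$ and write Eqs. (3) and (4) as $Z=\Lambda(Z)$. Let $\chi$ equal $+1$ on the first block and $-1$ on the second, so that $e^{\chi t}Z=e^tc\oplus e^{-t}h$. We write $Z\preceq Z'$ if $c\le c'$ and $h\ge h'$ as quadratic forms.

Inversion reverses operator inequalities. Hence $\Lambda$ preserves $\preceq$, and it increases with $\Phi_0$. Since $\Phi_0+\zeta^2$ and $1$ are positive,

$$
\Lambda(e^{\chi t}Z)\preceq e^{\chi t}\Lambda(Z),\qquad t\ge0.\tag{5}
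$$

**Lemma 1.** *Let $\mathcal U'\subset\mathcal U$ be sets of nodes, let $\hat Z$ be bounded above and away from zero on $\mathcal U$, and let $\theta>0$. Suppose that $Z'\preceq\hat Z$ on $\mathcal U$ implies $\Lambda(Z')\preceq e^{-\chi\theta}\hat Z$ on $\mathcal U'$. If the solution obeys $Z\preceq e^{\chi t_0}\hat Z$ on $\mathcal U\setminus\mathcal U'$ with $t_0\ge0$, it does so on all of $\mathcal U$. The same holds with the order and the sign of $\chi$ reversed.*

*Proof.* Let $t$ be the smallest number with $Z\preceq e^{\chi t}\hat Z$ on $\mathcal U$, and suppose that $t>t_0$. By Eq. (5), $Z'=e^{-\chi t}Z$ satisfies $Z'\preceq\Lambda(Z')\preceq e^{-\chi\theta}\hat Z$ on $\mathcal U'$. Thus $t$ can be lowered to $\max(t_0,t-\theta)$, a contradiction. ∎

### B. Critical solution

For constant $c,h>0$, let $G^0(p)$ be the inverse of the form $J^\dagger cJ$ on $\ker F(p)$, and let $G_b^0(p)=(B^\dagger hB)^{-1}$. Put

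$$
\Gamma(p)=JG^0J^\dagger\oplus BG_b^0B^\dagger .
$$

Its real-space kernel is $\Gamma_{rr'}$, and we write $\Gamma_{00}=y\oplus x$. The critical equations are the finite matrix equations

$$
c_0=Tx_0,\qquad h_0=T^\dagger y_0 .\tag{6}
$$

Appendix A shows that they have a positive solution $Z_0=c_0\oplus h_0$. From now on $\Gamma$, $G^0$ and $G_b^0$ refer to this solution.

The pair $e^{\chi t}Z_0$ also solves Eq. (6). We fix $t$ by

$$
\frac1{n_b}\int_p\operatorname{Tr}G_b^0(p)+\frac1K\,\tau(c_0P^\dagger P)=1.\tag{7}
$$

Here $\int_p$ is the average over the Brillouin zone, and $Pf$ is the pressure field $\pi^0$ created by a local stress $f$, see Eq. (B2). The second term is absent for $K=0$.

### C. Coefficients

Let $\tilde T(y\oplus x)=Tx\oplus T^\dagger y$, and define

$$
\mathcal L_rv=\tilde T(\Gamma_{0r}v\Gamma_{r0}),\qquad
\bar{\mathcal L}=\sum_r\mathcal L_r,\qquad
\ell(v)=\tau(\Gamma_{00}v),
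$$

where $\tau$ is summed over the two blocks. Let the Hermitian matrices $\beta_j$ solve the finite linear system

$$
(1-\bar{\mathcal L})\beta_j=\sum_rr_j\,\mathcal L_rZ_0 .\tag{8}
$$

The coefficients in Eq. (2) are

$$
D_{ij}=\frac12\sum_r\ell\big(\mathcal L_r[\,r_ir_jZ_0+r_i\beta_j+r_j\beta_i\,]\big),\tag{9}
$$

$$
w(r)=\tau(y_0\psi_r)+g_0\zeta^2,\qquad g_0=\frac1{n_*}\int_p\operatorname{Tr}G^0(p).\tag{10}
$$

Appendix A proves that Eq. (8) is solvable and that $D$ is finite and positive definite.

For independent bonds of one type ($n_b=1$, $B_rv=v_r$), the right-hand side of Eq. (8) vanishes. Then

$$
D_{ij}=\frac1{2n_*}\int_p\operatorname{Tr}\,\partial_i\Pi\,\partial_j\Pi,\qquad \Pi(p)=c_0^{1/2}JG^0J^\dagger c_0^{1/2}.
$$

This is the gauge-invariant Wannier spread [13] of the projector onto compatible strains.

## V. Smooth perturbation

### A. Strongly disordered regime

The strongly disordered limit is $\epsilon\to0$ with

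$$
\kappa=\epsilon^2\tilde\kappa,\qquad \zeta=\epsilon^2\tilde\zeta,\qquad \psi_r=\epsilon^4\tilde\psi(\epsilon r),\tag{11}
$$

so that $w=\epsilon^4\tilde w(\epsilon r)$ and $\xi\sim1/\epsilon$. The function $\tilde\psi$ is smooth, and it is bounded together with its derivatives. We assume that $\tilde\kappa>0$ or $\inf\tilde w>0$. All estimates are uniform as $\tilde\zeta\to0^+$ as long as this condition holds uniformly, so they include the static response.

With $\gamma=e^S$, Eq. (2) reads $\mathcal E[S]=0$, where

$$
\mathcal E[S]=D_{ij}\partial_i\partial_jS+\kappa-e^S+we^{-S}.
$$

The substitution $S=\ln\epsilon^2+s(\epsilon r)$ gives the same equation for $s$, with data $\tilde\kappa$ and $\tilde w$. Its nonlinearity is strictly monotone, and it has constant sub- and supersolutions. It therefore has a unique bounded solution, whose derivatives are bounded [14].

**Theorem 1.** *Let $\gamma=e^S$ be this solution. For small $\epsilon$, the solution of the Dyson equations satisfies, at every node,*

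$$
e^{-\delta}\gamma(r)\,c_0\le c_r\le e^{\delta}\gamma(r)\,c_0,\qquad \delta=C\epsilon\ln\frac1\epsilon .\tag{12}
$$

*The same bounds hold for $h_r$ with $h_0/\gamma$ in place of $\gamma c_0$.*

The proof uses an approximate solution. Call $S$ *slow on the scale $R$* in a region if, with a fixed constant $C$,

$$
|\nabla^kS|\le CR^{-k}\ \ (k=1,2,3),\qquad C^{-1}\le R^2e^S\le C,
$$

$$
|\kappa|\le CR^{-2},\qquad \zeta^2+\|\psi\|\le CR^{-4},\qquad \|\nabla\psi\|\le CR^{-5}.
$$

Define

$$
Z[S]=e^{\chi S}\big(Z_0+\chi\,\beta_j\partial_jS+\chi b\big),\tag{13}
$$

where the local correction $b=O(R^{-2})$ is specified in Appendix C.

**Lemma 2.** *Put $Z^\pm=Z[S]+\chi e^{\chi S}\big(\tfrac12\mathcal E[S]\pm C'R^{-3}\ln R\big)Z_0$. For large $C'$ and $R$:*

*(a) If $S$ is slow in the ball $|r-r_0|\le R$ and $Z'\preceq Z[S]$ there, then $\Lambda(Z')\preceq Z^+$ at $r_0$. Outside the ball, $Z'\ge0$ and $\psi\ge0$ are arbitrary.*

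*(b) If $S$ is slow everywhere, then $\Lambda(Z[S])\succeq Z^-$ everywhere.*

Lemma 2 is proved in Appendices B and C.

*Proof of Theorem 1.* For $t>0$ we have

$$
\mathcal E[S+t]\le-te^S,\qquad \mathcal E[S-t]\ge(1-e^{-t})e^S .
$$

Take $R=1/\epsilon$ and $t=C\epsilon\ln(1/\epsilon)$ with $C$ large. Since $e^S\ge\mathrm{const}\,\epsilon^2$, these terms dominate the error in Lemma 2. Lemma 1 with $\mathcal U=\mathcal U'=\mathbb Z^d$ gives $Z[S-t]\preceq Z\preceq Z[S+t]$. Finally, $Z[S]=e^{\chi S}(Z_0+O(\epsilon))$. ∎

### B. Values of $\eta$ and $\xi$

Let $w=w_0+\delta w(r)$ with constant $w_0$. The bulk solution of Eq. (2) is

$$
\gamma_0=\tfrac12\Big(\kappa+\sqrt{\kappa^2+4w_0}\Big).
$$

Put $\gamma=\gamma_0(1+\alpha)$ and divide Eq. (2) by $\gamma_0+w_0/\gamma_0=\sqrt{\kappa^2+4w_0}$. The result is Eq. (1), with $\xi^2\Delta$ replaced by $(\xi^2)_{ij}\partial_i\partial_j$, and

$$
\boxed{\;\eta=\frac12\left(1+\frac{\kappa}{\sqrt{\kappa^2+4w_0}}\right),\qquad
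(\xi^2)_{ij}=\frac{D_{ij}}{\sqrt{\kappa^2+4w_0}}\;}\tag{14}
$$

The perturbation is $\varphi=\delta w/(\gamma_0\sqrt{\kappa^2+4w_0})$.

In the language of Sec. II, $\eta=n_s/(n_s+n_f)$. A solid that owes its rigidity to excess bonds ($\kappa>0$, $w_0=0$) has $\eta=1$ and $\xi^2=D/\kappa$, whatever the correlations of the disorder and the value of $K$. The scaling $\xi\propto\kappa^{-1/2}$ agrees with that known for nearly isostatic networks [15]. A weakly stabilized isostatic solid has $\eta=1/2$, and a floppy one has $\eta\to0$ as $w_0\to0$.

Away from criticality, Eq. (14) does not apply, but the bound $0\le\eta\le1$ survives. Appendix E proves it for the parameter exactly as defined in Ref. [5].

## VI. Interfaces

### A. Stiff walls

Let the matrix occupy the region $\epsilon r\in\Omega$, where $\Omega$ is open and has a uniformly smooth boundary. Examples are a half-space, a slab, and the exterior of separated inclusions. At all other nodes we add to $\psi_r$ an arbitrary bounded field of matrices, each at least $\epsilon^4L_\epsilon$, where $L_\epsilon\to\infty$. The estimates do not depend on its upper bound, so perfectly rigid walls are included as a limit.

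**Theorem 2.** *The scaled equation has a unique solution $s$ in $\Omega$ that is bounded below and tends to $+\infty$ uniformly at $\partial\Omega$. As $\epsilon\to0$,*

$$
\epsilon^{-2}c_r-e^{s(\epsilon r)}c_0\to0
$$

*uniformly for $\epsilon r$ in compact subsets of $\Omega$.*

The proof is in Appendix D. Thus the boundary condition $\alpha_b=\infty$ follows from the Dyson equations. It does not require a rigid wall. The matrix stiffness $\gamma c_0$ is of order $\epsilon^2$, so even a much smaller added stiffness produces the same profile.

For a planar wall with $\kappa>0$ and $w_0=0$, one integration gives

$$
\frac x\xi=\int_{\ln(1+\alpha)}^\infty\frac{ds}{\sqrt{2(e^s-s-1)}},\qquad \xi^2=\frac{D_{xx}}\kappa .
$$

In particular, $\alpha\simeq2\xi^2/x^2$ for $x\ll\xi$. The profile contains no adjustable quantity.

### B. Compliant interfaces

A finite $\alpha_b$ arises when the added stiffness is of order $\epsilon^4$. Let $\kappa>0$, with $w=0$ for $x>0$ and $w$ a positive constant for $x<0$.

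Since $\Lambda$ increases with $\Phi_0$, this step can be enclosed between smooth profiles and Theorem 1 applied to each. By elliptic estimates and uniqueness, their solutions converge to the continuously differentiable solution of Eq. (2).

On each side, $\frac12D_{xx}S'^2-(e^S-\kappa S+we^{-S})$ is constant. Let $\alpha_{\rm in}$ be the contrast deep inside the reinforced region, so that $w=\kappa^2\alpha_{\rm in}(1+\alpha_{\rm in})$. Matching $S$ and $S'$ at $x=0$ gives

$$
1+\alpha_b=\frac{\alpha_{\rm in}(1+\alpha_{\rm in})}{2\alpha_{\rm in}-\ln(1+\alpha_{\rm in})}.\tag{15}
$$

## VII. Finite frequency

**Theorem 3.** *In the settings of Theorems 1 and 2, the limit of $\epsilon^{-2}c_r$ as $\epsilon r\to X$ exists for every complex $\tilde\zeta$ with $\operatorname{Re}\tilde\zeta>0$, that is, for $\operatorname{Im}\omega>0$. It equals $\tilde\gamma(X)c_0$, where $\tilde\gamma$ is the analytic continuation of $e^s$ from $\tilde\zeta>0$. The function $\gamma=\epsilon^2\tilde\gamma$ solves Eq. (2) with $w=\tau(y_0\psi)-g_0\omega^2$.*

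*Proof.* The operator $\zeta G\oplus G_b/\zeta$ solves the equation of Ref. [12] with $V=(\Phi_0/\zeta+\zeta)\oplus\zeta$, whose real part is positive. The iterates are locally bounded and holomorphic in $\zeta$, so their limit is holomorphic.

Hence, for each vector $f$, the function $f^\dagger c_rf/\zeta$ is holomorphic in $\tilde\zeta$ and has positive real part. It converges for $\tilde\zeta>0$ by Theorem 1 or 2. By Harnack's inequality these functions are locally bounded, so Vitali's theorem gives convergence in the whole half-plane. The limit is proportional to $c_0$ by analytic continuation.

Since $\operatorname{Re}(\tilde\gamma/\tilde\zeta)>0$, the function $\ln\tilde\gamma$ is holomorphic and locally bounded. The weak form of Eq. (2) is therefore analytic in $\tilde\zeta$. It holds for $\tilde\zeta>0$, and hence throughout the half-plane. ∎

For an isotropic medium with $\psi=0$, Eq. (14) gives

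$$
\xi(\omega)=\frac{D^{1/2}}{(\kappa^2-4g_0\omega^2)^{1/4}} .
$$

The boundary value of this expression on the real axis diverges at $\omega_*=|\kappa|/(2\sqrt{g_0})$. This is the edge of the band of nonphononic modes in the mean-field theory of the boson peak [16]. Above $\omega_*$, the contrast oscillates as it decays.

At $\kappa=0$, Eq. (2) is the sinh-Gordon equation, and the profile at a stiff planar wall is elementary:

$$
\gamma(x,\omega)=-i\omega\sqrt{g_0}\,\coth^2\frac{x}{2\xi(\omega)},\qquad \xi^2(\omega)=\frac{iD}{2\sqrt{g_0}\,\omega}.
$$

## VIII. Discussion

Theorem 1 controls the whole matrix $c_r$. The dominance of a single scalar field is therefore a consequence of (A1)–(A3), with no hypothesis on the spectrum. In an isotropic medium the local moduli are, to leading order,

$$
\mathsf K(r)=K+\mathsf K_c\gamma(r),\qquad \mathsf G(r)=\mathsf G_c\gamma(r),
$$

where $\mathsf K_c$ and $\mathsf G_c$ are the moduli of $\sum_rJ_r^\dagger c_0J_r$. The amplitudes of the modulus profiles are thus fixed as well.

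For $K>0$, the relative stiffening is much larger in shear than in compression. The simulations of Ref. [5] show the same ordering. Their fitted shear amplitudes are, however, smaller than the bulk shear modulus, whereas the two coincide in the limit. Those systems have $\xi$ below four particle diameters, and we claim no quantitative agreement with them.

The results have the following limits:

- They concern the Dyson equations. Nonplanar corrections at finite $M$ are not estimated.
- Assumption (A1) excludes decoupled subnetworks, which would need separate contrast fields.
- The sum (9) converges only for $d\ge3$.
- Equation (12) says nothing about tails in which $\alpha$ is smaller than $\delta$.
- Theorem 2 does not describe the atomic layer next to the wall.
- Real frequencies are reached only as boundary values, after the limit $\epsilon\to0$.

## IX. Conclusion

The nanoscale response of a strongly disordered Wishart solid obeys the local counting rule (2), and we have derived it from the Dyson equations with a controlled error. Equations (9), (10) and (14) give $\eta$ and the anisotropic nonaffine length in terms of the disorder. Theorem 2 and Eq. (15) give the boundary value, and Theorem 3 extends the description to finite frequencies.

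## Appendix A: Critical solution and the tensor $D$

**Existence.** The blocks of $\Gamma(p)Z$ are projectors of ranks $n_*$ and $n_b$. Hence $\tau(c\,y(c))=\tau(h\,x(h))=1$.

By (A1) and compactness, there is $\theta>0$ such that $Tx\ge\theta\,\tau(Tx)$ for all $x\ge0$. After normalization, the map $c\mapsto Tx(T^\dagger y(c))$ thus sends the compact convex set $\{c\ge\theta,\ \tau(c)=1\}$ continuously into itself. Brouwer's theorem gives $Tx_0=\lambda c_0$ with $h_0=T^\dagger y_0$. Then $\lambda=\tau(y_0Tx_0)=\tau(h_0x_0)=1$.

**Decay.** Write $\langle r\rangle=1+|r|$. Suppose a symbol is smooth for $p\ne0$ and its derivatives of order $l$ are $O(|p|^{-k-l})$, with $0\le k<d$. Then its kernel is $O(\langle r\rangle^{k-d})$, by the standard dyadic decomposition [17].

By (A2), $\Gamma$ has $k=0$. Therefore $\Gamma_{0r}=O(\langle r\rangle^{-d})$, and the sum (9) converges. The bond block is analytic and decays exponentially.

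**Solvability.** From $\Gamma Z_0\Gamma=\Gamma$ and $\tilde T\Gamma_{00}=Z_0$ we get

$$
\bar{\mathcal L}Z_0=Z_0,\qquad
\ell(\mathcal L_rv)=\tau(Z_0\Gamma_{0r}v\Gamma_{r0}),\qquad
\ell\bar{\mathcal L}=\ell,\qquad \ell(Z_0)=2 .
$$

By (A1), a positive semidefinite fixed point of $\bar{\mathcal L}$ is either zero or positive definite. From any Hermitian fixed point, subtract the largest multiple of $Z_0$ that leaves it semidefinite. The remainder is singular, so it is zero.

Thus the kernel of $1-\bar{\mathcal L}$ is spanned by $Z_0$, and its range is $\ker\ell$. Since $\ell(\mathcal L_rZ_0)$ is even in $r$, Eq. (8) is solvable. For the same reason, $D$ does not depend on the choice of solution.

**Positivity.** For a vector $q\neq0$, put $v_r=(q\cdot r)Z_0+q\cdot\beta$. Equation (8) says that $\sum_r\mathcal L_rv_r=v_0$.

Write $\mathcal L_rv=\sum_\mu E_{r\mu}vE_{r\mu}^\dagger$, where $E_{r\mu}=H_\mu\Gamma_{0r}$ and the $H_\mu$ are Kraus operators of $\tilde T$. Put $\Theta=v_0Z_0^{-1}$ and $N_{r\mu}=(q\cdot r)E_{r\mu}+[E_{r\mu},\Theta]$. Expanding the product gives

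$$
\sum_{r\mu}\ell(N_{r\mu}Z_0N_{r\mu}^\dagger)
=\ell\Big(\sum_r\mathcal L_r[v_rZ_0^{-1}v_r]-v_0Z_0^{-1}v_0\Big)=2\,q\cdot Dq .
$$

We also have $\ell(\mathcal L_rZ_0)\ge C_1^2\|\Gamma_{0r}\|^2$ with $C_1>0$. By the triangle inequality,

$$
2\,q\cdot Dq\ge\sum_r\big(C_1|q\cdot r|-C_2\big)_+^2\,\|\Gamma_{0r}\|^2 .
$$

If this vanished, $\Gamma_{0r}$ would be supported in a slab. It would then be absolutely summable, and $\Gamma(p)$ would be continuous at $p=0$. This contradicts (A3).

## Appendix B: Local expansion of the Green functions

### 1. Statement

Suppose that in the ball $|r|\le R$ the matrices $c_r$ are bounded above and away from zero, and

$$
c_r=c_0+\delta'_r+\delta''_r+O(\langle r\rangle^3/R^3).
$$

Here $\delta'$ and $\delta''$ are Hermitian matrix polynomials in $r$ of degrees at most one and two. Their coefficients are $O(R^{-1})$ and $O(R^{-2})$, respectively. Let $0\le\mu,\nu\le CR^{-2}$.

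For a unit vector $f$, the local compliance $f^\dagger J_0GJ_0^\dagger f$ is the supremum over $u\in\ell^2$ of

$$
I(u)=2\operatorname{Re}f^\dagger J_0u-\langle Ju,cJu\rangle-\mu\|u\|^2-\nu^{-1}\|Fu\|^2.\tag{B1}
$$

The value $\nu=0$ means the constraint $Fu=0$. Define $u^0$, $u^1$ and their pressures by

$$
\begin{aligned}
J^\dagger c_0Ju^0+F^\dagger\pi^0&=J_0^\dagger f, & Fu^0&=0,\\
J^\dagger c_0Ju^1+F^\dagger\pi^1&=-J^\dagger\delta'Ju^0, & Fu^1&=0 .
\end{aligned}\tag{B2}
$$

Then $e=Ju^0$ has components $\Gamma_{r0}f$, and $e^1=Ju^1=-\Gamma\delta'e$. Put

$$
Y=f^\dagger\Gamma_{00}f-\langle e,(\delta'+\delta'')e\rangle+\langle\delta'e,\Gamma\delta'e\rangle-\mu\|u^0\|^2+\nu\|\pi^0\|^2.\tag{B3}
$$

We prove the following statements, with errors $O(R^{-3}\ln R)$.

1. There is a field $u^*$ supported in $|r|\le R/2$ with $I(u^*)=Y$.
2. If $c_r\ge\mathrm{const}>0$ everywhere, then $\sup I\le Y$.
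3. Both statements hold on the bond side, with $B,h$ in place of $J,c$ and without $F$. If $\mu\ge R^{-2}/C$ there, statement 2 needs only $h_r\ge0$ outside the ball.

### 2. Completing the square

Multiplication by $r$ differentiates a symbol. The decay estimate of Appendix A, with $k\le2<d$, therefore gives

$$
u^0=O(\langle r\rangle^{1-d}),\qquad e,\pi^0=O(\langle r\rangle^{-d}).
$$

The bounds for $u^1$, $e^1$ and $\pi^1$ have an extra factor $\langle r\rangle/R$. In any region $|r|\ge R/C$, all these strains and pressures have squared norm $O(R^{-d})$.

Put $U=u^0+u^1$, $\pi=\pi^0+\pi^1$ and $\sigma=c_0JU+\delta'e$. By Eq. (B2), $J^\dagger\sigma+F^\dagger\pi=J_0^\dagger f$. This gives the exact identity

$$
I(u)=\langle\sigma,c^{-1}\sigma\rangle+\nu\|\pi\|^2
-\|c^{1/2}Ju-c^{-1/2}\sigma\|^2-\nu^{-1}\|Fu-\nu\pi\|^2-\mu\|u\|^2.\tag{B4}
$$

For statement 1 we may set $c=c_0$ outside the ball.

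Expand $c^{-1}$ to second order and use $\langle e,c_0e^1+\delta'e\rangle=0$. Then $\langle\sigma,c^{-1}\sigma\rangle$ equals the first three terms of Eq. (B3). The error is of order

$$
R^{-3}\sum_{|r|\le R}\langle r\rangle^{3-2d}+R^{-d}=O(R^{-3}\ln R).
$$

Also, $\nu\|\pi\|^2=\nu\|\pi^0\|^2+O(R^{-3})$.

### 3. Lower bound

Take a cutoff $\vartheta$ supported well inside a cube contained in $|r|\le R/2$. It equals one for $|r|\le R/C$ and has gradient $O(1/R)$. Put $u^*=\vartheta U+v$, with $v=0$ if $K=0$.

If $K>0$, choose $v$ supported in the cube with

$$
Fv=\nu(\vartheta\pi-\bar\pi)-F(\vartheta U),
$$

where $\bar\pi$ is the mean of $\vartheta\pi$ over the cube and is subtracted only there. The right-hand side has zero sum and norm $O(R^{-3/2})$.

By Bogovskii's theorem [18], a function $g$ of zero mean on a cube is the divergence of a field that vanishes on the boundary and has gradient norm at most $C\|g\|$. The constant does not depend on the size of the cube. Apply this to the piecewise constant extension of the right-hand side, and let $v$ be the fluxes through the cell faces. Then $\|\nabla v\|=O(R^{-3/2})$, and $\|v\|=O(R^{-1/2})$ by Poincaré's inequality. Since $J(0)=0$, also $\|Jv\|=O(R^{-3/2})$.

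We now estimate the last three terms of Eq. (B4) at $u=u^*$.

Inside the ball, $cJU-\sigma=O(R^{-2}\langle r\rangle^{2-d})$, with squared norm $O(R^{-3})$. The cutoff and $v$ contribute the same order. So the third term is $O(R^{-3})$.

The fourth term is $O(\nu R^{-d}\ln^2R)$.

For the last term, Hardy's inequality for $d\ge3$ and (A2) give

$$
|\langle u,u'\rangle|\le C\|\langle r\rangle u\|\,\|Ju'\|.\tag{B5}
$$

Both $\|\langle r\rangle\vartheta U\|^2$ and $\|\langle r\rangle u^*\|^2$ are $O(R)$. It follows that $\|u^*\|^2=\|u^0\|^2+O(R^{-1}\ln R)$. This proves statement 1.

### 4. Upper bound

Write $u=u^*+u'$ and drop the fourth term of Eq. (B4). The third term is at most $-\|Ju'\|^2/C+O(R^{-3})$. By Eq. (B5), the last term is at most $-\mu\|u^*\|^2+C\mu R^{1/2}\|Ju'\|$. Maximizing over $\|Ju'\|$ adds $O(\mu^2R)=O(R^{-3})$. This proves statement 2.

On the bond side, all fields decay exponentially and the same proof applies. If only $h\ge0$ is known outside the ball, complete the square inside the ball alone. The omitted term $2\operatorname{Re}\langle\sigma,Bu\rangle_{\rm outside}$ is at most $R^{-4}\|u\|^2$ plus an exponentially small quantity. It is absorbed by replacing $\mu$ with $\mu-R^{-4}$. In place of Eq. (B5), use $|\langle u^*,u'\rangle|\le C\|Bu'\|_{\rm ball}$, which follows from (A2). This proves statement 3.

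## Appendix C: Proof of Lemma 2

### 1. Residual

Place $r_0$ at the origin. In this subsection, $S$, $q=\nabla S$ and $S_{ij}=\partial_i\partial_jS$ denote values at the origin. Divide the field (13) by $e^{\chi S}$. Taylor's formula gives the form required in Appendix B, with

$$
\delta'_r=\chi\big[(q\cdot r)Z_0+q\cdot\beta\big],
$$

$$
\delta''_r=\chi\big[(\tfrac12r_ir_jZ_0+r_i\beta_j)S_{ij}+b\big]+\tfrac12(q\cdot r)^2Z_0+(q\cdot r)(q\cdot\beta).
$$

On the strain side, we add $e^{-S}\psi_0$ to $\delta''$ and take $\mu=e^{-S}\zeta^2$ and $\nu=e^S/K$. On the bond side, $\mu=e^S$.

Insert Eq. (B3) into Eq. (4) and use $\tilde T\chi=-\chi\tilde T$. In the residual $\varrho=\chi e^{-\chi S}(\Lambda(Z[S])-Z[S])$, the first-order terms cancel by Eq. (8). What remains is

$$
\varrho=X+(\bar{\mathcal L}-1)b+O(R^{-3}\ln R),
$$

$$
X=\sum_r\mathcal L_r\big[\tfrac12r_ir_jZ_0+r_i\beta_j\big]S_{ij}+\mathcal B(q,q)+X_{\rm src}.
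$$

Here $\mathcal B$ is a quadratic map that depends only on the critical solution. The term $X_{\rm src}$ collects the contributions of $\kappa$, $\psi$, $\mu$ and $\nu$.

Applying $\ell$, and using $\Gamma Z_0\Gamma=\Gamma$ and its analogues for $G^0$ and $G_b^0$, we find

$$
\ell(X_{\rm src})=\kappa+e^{-S}\big[\tau(y_0\psi_0)+g_0\zeta^2\big]
-e^S\Big[\frac1{n_b}\int_p\operatorname{Tr}G_b^0+\frac{\tau(c_0P^\dagger P)}K\Big].
$$

By Eqs. (7), (9) and (10), $\ell(X)=\mathcal E[S]+\ell\mathcal B(q,q)$.

### 2. Vanishing of the gradient-squared term

Consider the critical map, with $\kappa=\psi=\mu=\nu=0$. Apply it to the field $Z$ of Eq. (13) with $b=0$ and $S=\cos(2\pi k\cdot r/R)$, where $k\in\mathbb Z^d$ and $R$ is an integer. Let $z=y\oplus x$ be the resulting local Green functions, and put $Z'=\tilde Tz$.

For periodic coefficients, the operators $c^{1/2}JGJ^\dagger c^{1/2}$ and $h^{1/2}BG_bB^\dagger h^{1/2}$ are orthogonal projectors. By Bloch's theorem, their ranks per node are $n_*$ and $n_b$. Hence $\tau(\chi Zz)$ has zero average over a period. In addition, $\tau(\chi Z'z)=0$ at every node, by the definition of $T^\dagger$.

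Subtract the two identities and use $z=e^{-\chi S}(\Gamma_{00}+O(R^{-1}))$ and $\varrho=O(R^{-2})$. The average of $\ell(\varrho)$ is then $O(R^{-3})$. The term $D_{ij}S_{ij}$ averages to zero, so

$$
2\pi^2R^{-2}\,\ell\mathcal B(k,k)=O(R^{-3}\ln R).
$$

Letting $R\to\infty$ gives $\ell\mathcal B(k,k)=0$ for all integer $k$. Therefore $\ell\mathcal B=0$.

### 3. Choice of $b$

At each point, define $b$ by

$$
(1-\bar{\mathcal L})b=X-\tfrac12\ell(X)Z_0,\qquad \ell(b)=0 .
$$

This is solvable by Appendix A. For slow $S$ we have $b=O(R^{-2})$ and $\nabla b=O(R^{-3})$, as the Taylor expansion required. The residual becomes

$$
\varrho=\tfrac12\mathcal E[S]Z_0+O(R^{-3}\ln R).
$$

Part (b) of Lemma 2 follows from statements 1 and 2 of Appendix B, applied on both sides. Part (a) needs only a lower bound on $J_0GJ_0^\dagger$ and an upper bound on $B_0G_bB_0^\dagger$. These are statements 1 and 3. They do not involve the medium outside the ball, and they remain valid if $c$ is decreased and $h$ is increased inside it. ∎

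## Appendix D: Proof of Theorem 2

Let $\rho$ be the smaller of $1$ and the scaled distance to $\partial\Omega$.

### 1. Continuum problem

Let $s_j$ be the bounded solution in $\Omega$ with boundary value $j$. These solutions increase with $j$ and are uniformly bounded below.

In a ball of radius $R\le1$ contained in $\Omega$, with $X$ measured from its center, the function

$$
\ln\frac{C_0R^2}{(R^2-|X|^2)^2}\tag{D1}
$$

is a supersolution for large $C_0$. Thus every solution is at most $-2\ln\rho+C$. In a thin boundary layer, $-2\ln(\rho+\delta)-C$ is a subsolution for all small $\delta>0$. Therefore $s=\lim s_j$ is a solution, and $s=-2\ln\rho+O(1)$.

For $t>0$ put $s^t=(1+t)s+tC_1$. The nonlinearity $e^s-\tilde\kappa-\tilde we^{-s}$ has derivative at least $e^s$, and $s$ is bounded below. For large $C_1$ this gives

$$
\mathcal E[s^t]\le t\big(e^s+|\tilde\kappa|\big)-t(s+C_1)e^s\le-te^s .
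$$

Also, $s^t+2\ln\rho\to+\infty$ at the boundary. By the maximum principle, any solution of the kind described in Theorem 2 lies between $s_j$ and $s^t$ for all $j$ and $t$. It therefore equals $s$.

### 2. Lower bound

Extend $s_j-t$ to a smooth function on $\mathbb R^d$ with bounded derivatives. It is a strict subsolution in a neighborhood of $\bar\Omega$. Adding to $\tilde\psi$ a sufficiently large smooth term that vanishes in $\Omega$ makes it a strict subsolution everywhere.

For small $\epsilon$, the actual wall exceeds this added term. Since $\Lambda$ increases with $\Phi_0$, Lemmas 2(b) and 1 give

$$
Z\succeq Z[\ln\epsilon^2+s_j-t].
$$

### 3. A priori upper bound

We have $c_r\le C$ everywhere because $G_b\le1$. At nodes farther than a fixed distance from the wall, testing the variational formula for $G$ with multiples of $J_r^\dagger f$ gives $\operatorname{Tr}J_rGJ_r^\dagger\ge1/C$. By (A1), $h_r\ge1/C$ at these nodes.

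Take a lattice ball of radius $R\le1/\epsilon$ that avoids the wall. Let $S$ be the function (D1) in lattice units, and let $l=R-|r|$ be the distance to the sphere. Then

$$
\frac{C_0}{4l^2}\le e^S\le\frac{C_0}{l^2},
$$

and $S$ is slow on the scale $l/2$. For a fixed large $C_0$, we have $\mathcal E[S]\le-l^{-2}$.

By Lemma 2(a), there is a constant $l_0$ such that Lemma 1 applies with $\mathcal U=\{l\ge l_0\}$ and $\mathcal U'=\{l\ge2l_0\}$. On $\mathcal U\setminus\mathcal U'$, $e^S$ is of order one, so the bounds above give $t_0=O(1)$. At the center of the ball, $Z\preceq e^{\chi(C-2\ln R)}Z_0$. Taking $R=\rho/\epsilon$, we obtain

$$
Z_r\preceq e^{\chi(\ln\epsilon^2-2\ln\rho+C)}Z_0\qquad\text{for }\rho\ge2l_0\epsilon .\tag{D2}
$$

### 4. Sharp upper bound

Fix $t>0$. Choose $\delta$ so small that $s^t\ge-2\ln\rho+C+1$ for $\rho<2\delta$, with $C$ from Eq. (D2). On $\mathcal U=\{\rho\ge\delta\}$, the function $S=\ln\epsilon^2+s^t$ is a strict supersolution, and it is slow on the scale $\delta/\epsilon$.

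For small $\epsilon$, Lemmas 2(a) and 1 apply with $\mathcal U'=\{\rho\ge2\delta\}$. By Eq. (D2) we may take $t_0=0$. Hence $Z\preceq Z[S]$ on $\mathcal U$.

Let $\epsilon\to0$ in this bound and in the lower bound, and then let $t\to0$ and $j\to\infty$. ∎

## Appendix E: Bounds on $\eta$ away from criticality

Consider any finite correlated Wishart ensemble at $\zeta>0$, without assumptions (A1)–(A3). Let $\mathsf S,\mathsf S_b\ge0$ be the upper eigenoperators of Ref. [5], normalized as there, with eigenvalue $0<\sigma_0<1$. Put

$$
X=G^{1/2}\mathsf SG^{1/2},\qquad Y=G_b^{1/2}\mathsf S_bG_b^{1/2},\qquad \bar A=G^{1/2}AG_b^{1/2}.
$$

The eigenvalue equations are $\langle\bar AY\bar A^\dagger\rangle=\sigma_0X$ and $\langle\bar A^\dagger X\bar A\rangle=\sigma_0Y$. The definition of $\eta$ in Ref. [5] is

$$
\eta=\frac{1-\sigma_0Q_3/P_3}{1-\sigma_0^2},\qquad P_3=\operatorname{Tr}X^3,\quad Q_3=\operatorname{Tr}Y^3 .
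$$

Let $x_i,y_j\ge0$ be the eigenvalues of $X$ and $Y$, and put $p_{ij}=\langle|\bar A_{ij}|^2\rangle$ in their eigenbases. The Dyson equations give $\langle\bar A\bar A^\dagger\rangle\le1$ and $\langle\bar A^\dagger\bar A\rangle\le1$. All row and column sums of $p$ are therefore at most one. The eigenvalue equations give

$$
\sum_{ij}p_{ij}x_i^2y_j=\sigma_0P_3,\qquad \sum_{ij}p_{ij}x_iy_j^2=\sigma_0Q_3 .
$$

By the Cauchy–Schwarz inequality,

$$
(\sigma_0Q_3)^2\le\Big(\sum_{ij}p_{ij}x_i^2y_j\Big)\Big(\sum_{ij}p_{ij}y_j^3\Big)\le\sigma_0P_3Q_3 .
$$

Thus $\sigma_0Q_3\le P_3$, which means $\eta\ge0$. Exchanging $x$ and $y$ gives $\sigma_0P_3\le Q_3$, which means $\eta\le1$. ∎

## References

1. A. Lemaître and C. Maloney, J. Stat. Phys. **123**, 415 (2006).
2. Y. M. Beltukov, D. A. Conyuh, and I. A. Solov'yov, Phys. Rev. E **105**, L012501 (2022); arXiv:2105.04537.
3. D. A. Conyuh, A. A. Semenov, and Y. M. Beltukov, Phys. Rev. E **108**, 045004 (2023); arXiv:2205.04869.
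4. D. A. Conyuh *et al.*, *Large-scale exponential correlations of nonaffine elastic response of strongly disordered materials*, arXiv:2505.04554.
5. D. V. Babin, I. O. Raikov, and Y. M. Beltukov, *Nanoscale linear response of strongly disordered stable solids*, arXiv:2607.23768.
6. G. Barles and P. E. Souganidis, Asymptotic Anal. **4**, 271 (1991).
7. L. C. Evans, Proc. R. Soc. Edinburgh A **111**, 359 (1989).
8. J. B. Keller, Commun. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957); C. Bandle and M. Marcus, J. Anal. Math. **58**, 9 (1992).
9. C. R. Calladine, Int. J. Solids Struct. **14**, 161 (1978).
10. R. Gade, Nucl. Phys. B **398**, 499 (1993).
11. D. Shlyakhtenko, Int. Math. Res. Not. **1996**, 1013 (1996).
12. J. W. Helton, R. Rashidi Far, and R. Speicher, Int. Math. Res. Not. **2007**, rnm086 (2007), Theorem 2.1; arXiv:math/0703510.
13. N. Marzari and D. Vanderbilt, Phys. Rev. B **56**, 12847 (1997).
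14. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).
15. G. Düring, E. Lerner, and M. Wyart, Soft Matter **9**, 146 (2013); arXiv:1204.3542.
16. M. Wyart, Europhys. Lett. **89**, 64001 (2010).
17. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VI.
18. M. E. Bogovskii, Sov. Math. Dokl. **20**, 1094 (1979).
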